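\documentclass[aps,pra,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\av#1{\langle#1\rangle}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Ex{\mathbb{E}}
\def\stmt#1{\medskip\noindent{\bf #1}\ }
\def\prf{\smallskip\noindent{\bf Proof}\ }
\def\done{\ $\Box$\medskip}

\begin{document}

\title{Time-uniform conditional evolution in single-atom cavity QED above threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level atom is coupled with strength $g$ to a resonant cavity mode, which is driven with strength $E$, decays at rate $\gamma$, and is monitored by homodyne photon counting. For every drive above the threshold $2E=g$ we give a closed formula for the conditional state at strong coupling. It is a squeezed coherent state times an atomic state, and its parameters are exponentially weighted sums over the recorded clicks. For a suitable local oscillator we prove that, after a logarithmic transient, the mean infidelity is $O[(\gamma/g)^2\ln^2(g/\gamma)]$, uniformly in time. This rate is sharp up to the logarithm. We also find the steady state, with an error bound in trace norm. The mixture of two coherent states proposed earlier for arbitrary driving turns out to be asymptotically correct if and only if $E\gg g^2/\gamma$.
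\end{abstract}

\maketitle

\section{Introduction}

A single strongly coupled atom can now be followed through the light that leaves its cavity. Homodyne detection has revealed the switching of the atom between two dressed states~\cite{Armen}, and the related breakdown of photon blockade~\cite{Car15} has been seen in circuit QED~\cite{Fink}. Feedback on such a system calls for the state conditioned on the measurement record, and this state is needed in real time.

We study the setup of Soklakov and Schack~\cite{SS}. The atom, the cavity mode and the drive are resonant, and the only loss is through one mirror. The output is mixed with a reference field $\beta$ and sent to two ideal photodetectors.

The conditional state obeys a stochastic master equation~\cite{Car93,WM} on an infinite-dimensional space. Closed solutions are known for linear systems~\cite{DJ,WWD} and for special couplings such as the dispersive one~\cite{SER,Rouchon}. For the resonant atom, the closest work starts from a secular approximation. Mabuchi and Wiseman~\cite{MW} used it for $E\gg g$ to obtain two one-dimensional equations. Van Handel and Mabuchi~\cite{vHM} projected these onto a finite-dimensional filter, which they tested numerically. Soklakov and Schack solved the secular model for a discrete photocount record, and argued that their solution holds for any $E$ once $g\gg\gamma$. None of these works bounds the error with respect to the full model, and we know of no finite formula that has been proved to approximate its conditional state at all times.

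Here we give such a formula. It holds for any fixed ratio $2E/g>1$, for any nonreal $\beta$, and for any initial state with a finite second moment of the photon number. It requires five real numbers to be updated at each click. We also prove a finite-time formula for all $\beta$, determine the steady state, and find exactly when the steady state of Ref.~\cite{SS} is valid.

The threshold and the semiclassical fixed points are due to Alsing and Carmichael~\cite{AC}; see also Ref.~\cite{KK}. Our finite-time estimate adapts the wave-packet methods of Hepp~\cite{Hepp} and Hagedorn~\cite{Hag}, with corrected test vectors of the kind used in Ref.~\cite{BvHS}. The formula for all times is a counting version of the quantum Kalman filter~\cite{DJ}.

Section~\ref{Model} fixes the model and the parameter range. Section~\ref{Meas} treats the measurement and the finite-time formula. The main result, Theorem~3, is in Sec.~\ref{Arb}. The steady state is derived in Sec.~\ref{Steady} and used as the initial state in Sec.~\ref{Cond}, where we also prove the lower bound. Section~\ref{Concl} concludes. Two technical theorems are proved in the Appendix.

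\section{Mathematical model and parameter range}\label{Model}

Write $\sigma=\ket{\rm g}\bra{\rm e}$, $\sigma_x=\sigma+\sigma^\dag$, $\sigma_y=i(\sigma^\dag-\sigma)$, $\sigma_z=-i\sigma_x\sigma_y$, and $a=x+iy$, so that $[x,y]=i/2$. The master equation is
\begin{gather}
\dot\rho={\cal L}\rho=-i[H,\rho]+\tfrac{\gamma}{2}(2a\rho a^\dag-a^\dag a\rho-\rho a^\dag a),\label{ME}\\
H=ig(a^\dag\sigma-a\sigma^\dag)+iE(a^\dag-a)=(2E+g\sigma_x)y-g\sigma_yx .\label{H}
\end{gather}
For a sign $s=\pm$ and a field phase $\vartheta$ we define the dressed atomic states
\begin{equation}
\ket{s,\vartheta}=\big(e^{-i\vartheta/2}\ket{\rm g}+is\,e^{i\vartheta/2}\ket{\rm e}\big)/\sqrt2 .
\end{equation}
The approximation of Ref.~\cite{SS} drops the term $g\sigma_xy$ and leads to the steady state
\begin{equation}\label{Old}
\tilde\rho=\frac12\sum_s\ket{\tilde\alpha_s}\bra{\tilde\alpha_s}\otimes\ket{s,0}\bra{s,0},
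\qquad\tilde\alpha_s=(2E+isg)/\gamma .
\end{equation}
In this state the dropped term is smaller than $g\sigma_yx$ only by a factor $g/2E$, however strong the coupling. We therefore keep it.

For $2E>g$ put
\begin{equation}
\lambda=g/\gamma,\qquad\sin\theta=g/2E,\qquad r=\sqrt{4E^2-g^2}/\gamma=\lambda\cot\theta .
\end{equation}
The semiclassical fixed points~\cite{AC} have field amplitudes and atomic states
\begin{equation}
\alpha_s=re^{is\theta},\qquad u_s=\ket{s,s\theta},\qquad|\av{u_+|u_-}|=\sin\theta .
\end{equation}
We write $b_s=e^{-is\theta}(a-\alpha_s)$ for the fluctuation about $\alpha_s$.

Fix any $\theta_0\in(0,\pi/2)$. Unless stated otherwise we assume
\begin{equation}\label{Range}
0<\theta\le\theta_0,\qquad\lambda\ge2,\qquad r\ge2 .
\end{equation}
There is no upper limit on $E$. The letters $C$ and $c$ denote positive constants that depend only on $\theta_0$. From now on the unit of time is chosen so that $\gamma=2$. Then $E=r\sec\theta$ and $g=2\lambda=2r\tan\theta$ are at most $Cr$, while $2E-g\ge cr$. We put $\delta=\ln\lambda/\lambda$ and note that $\ln r/r\le C\delta$.

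Complex conjugation in the number and energy bases leaves ${\cal L}$ invariant. It exchanges $(\alpha_+,u_+)$ with $(\alpha_-,u_-)$.

Two identities for the Heisenberg generator hold for all parameter values:
\begin{align}
{\cal L}^\dag(a^{\dag j}a^j)&=j\,[a^{\dag j}a^{j-1}(E+g\sigma)+{\rm h.c.}]-2j\,a^{\dag j}a^j,\\
{\cal L}^\dag H^2&=-2H^2+2(E+g\sigma)^\dag(E+g\sigma).
\end{align}
Let $B=E+g$, and suppose that $\av{a^{\dag i}a^i}_0\le R^{2i}$ for $i\le j$. The Cauchy--Schwarz inequality and induction on $j$ give
\begin{equation}\label{Mom}
\av{a^{\dag j}a^j}_t\le(B+Re^{-t})^{2j},\qquad\av{H^2}_t\le B^2+e^{-2t}\av{H^2}_0 .
\end{equation}
For $j\le2$ we may take $R^2=n_0$, where $n_0=\av{(a^\dag a)^2}_0^{1/2}$ is the initial root-mean-square photon number.

\section{The measurement and the finite-time formula}\label{Meas}

A record $\omega=(k_1,t_1;\dots;k_n,t_n)$ lists the detector labels $k_j\in\{1,2\}$ and the click times $0<t_1<\dots<t_n<t$. Its probability density $p$ and the conditional state $\rho_{\rm c}$ are given by~\cite{Car93,WM}
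\begin{gather}
p(\omega)\rho_{\rm c}(\omega)=M_t(\omega)\rho_0M_t(\omega)^\dag,\qquad
M_t(\omega)=e^{K(t-t_n)}C_{k_n}\cdots C_{k_1}e^{Kt_1},\\
K=-iH-a^\dag a-|\beta|^2,\qquad C_k=a+(-1)^k\beta .
\end{gather}
We write $\int d\omega$ for the sum over $n$ and the labels together with the integral over the times, and $\Ex$ for the average with weight $p$.

It is convenient to treat all records at once. Let $\Psi$ purify $\rho_0$ in an auxiliary space, and let $V_t\Psi$ be the function $\omega\mapsto M_t(\omega)\Psi$. Such functions have the norm $\|\xi\|^2=\int d\omega\,\|\xi(\omega)\|^2$. An earlier record can be counted as part of the auxiliary space, so that $V_{t+t'}=V_{t'}V_t$. If a unit vector is changed by $\epsilon$ in this norm, then $p\rho_{\rm c}$ changes by at most $\epsilon(2+\epsilon)$ in the norm $\int d\omega\,\|\cdot\|_1$.

\stmt{Lemma 1}{\it Let $\xi_t(\omega)$ obey $\dot\xi=K\xi+f$ between clicks and be replaced by $C_k\xi+h_k$ at a click of detector $k$. With $S=f+\sum_kC_k^\dag h_k$,
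\begin{equation}\label{Bal}
\frac{d}{dt}\|\xi\|^2=2\,\Re\av{\xi,S}+\sum_k\|h_k\|^2 .
\end{equation}
If $S=-\Lambda\xi+S'$ with $\Re\Lambda>0$, it follows that
\begin{equation}\label{Bal2}
\frac{d}{dt}\|\xi\|^2\le-\Re\Lambda\,\|\xi\|^2+\frac{\|S'\|^2}{\Re\Lambda}+\sum_k\|h_k\|^2 .
\end{equation}
The same holds if $H$ is replaced by a time-dependent quadratic Hamiltonian.}

\prf The $n$-click part of $\|\xi\|^2$ changes at the rate
\[
2\,\Re\av{\xi^{(n)},K\xi^{(n)}+f^{(n)}}+\sum_k\|C_k\xi^{(n-1)}+h_k^{(n-1)}\|^2 ,
\]
where the second term comes from the boundary $t_n=t$. Sum over $n$ and use $K+K^\dag=-\sum_kC_k^\dag C_k$.\done

In the proofs we take initial vectors with finite photon-number moments of all orders. The smooth evolution preserves such vectors. Inserting the weight $(1+a^\dag a+n)^j$ in the rate above gives a growth rate bounded by a multiple of the same weight, because the Hamiltonians are at most quadratic. All joint moments of $a^\dag a$ and $n$ therefore stay finite at finite times. This justifies every sum over $n$ and every differentiation below, and it shows that $V_t$ is an isometry (see Ref.~\cite{CF} for the general theory).

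We next define the approximate evolution. Let $\alpha(t)=\varrho e^{i\vartheta}$ solve the semiclassical equation
\begin{equation}\label{Flow}
\dot\alpha=E-\alpha+is\lambda\,\alpha/|\alpha|,\qquad
\Re\alpha(0)\ge c_0r,\quad|\alpha(0)|\le r/c_0,
\end{equation}
where $c_0=\frac12\cos\theta_0$. Put $X+iP=e^{-i\vartheta}[a-\alpha(t)]$ and
\begin{equation}\label{Hs}
H_s(t)=2Ey-sg\Big(\varrho+X+\frac{P^2}{2\varrho}\Big).
\end{equation}
This is the second-order expansion of the dressed energy $2Ey-sg|a|$, and it acts on the field alone. We define ${\cal L}_s$, $K_s$, $M^s_t$ and $V^s_t$ by using $H_s$ in place of $H$, and call this the {\it quadratic model}. Concentration near a point $\alpha$ is measured by
\begin{equation}
\|\Phi\|_\alpha=\big\|[1+(a-\alpha)^\dag(a-\alpha)]^5\Phi\big\| .
\end{equation}

\stmt{Lemma 2}{\it The path obeys $cr\le\Re\alpha\le|\alpha|\le Cr$, $|\dot\vartheta|\le Ce^{-t}$ and $|\alpha(t)-\alpha_s|\le Cre^{-t/2}$. Moreover,
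\begin{equation}\label{Relax}
\|V^s_t\Phi\|_{\alpha(t)}^2\le C\big(\|\Phi\|^2+e^{-t/2}\|\Phi\|^2_{\alpha(0)}\big).
\end{equation}}

\prf The first bounds follow from $\Re\dot\alpha\ge E-\lambda-\Re\alpha$ and $\dot\varrho=E\cos\vartheta-\varrho$. The quantity $h=\varrho(\sin\vartheta-s\sin\theta)$ obeys $\dot h=-h$, and $\dot\vartheta=-Eh/\varrho^2$. Hence $\dot\vartheta$ and $\vartheta-s\theta$ are $O(e^{-t})$, and $|\varrho-r|\le Cr(1+t)e^{-t}$.

Let ${\bf d}$ collect the real and imaginary parts of $a-\alpha(t)$. On Weyl-ordered polynomials in ${\bf d}$, the derivative ${\cal G}=\partial_t+{\cal L}_s^\dag$ acts as
\begin{equation}\label{OU}
{\cal G}=\partial_t+({\sf A}{\bf d})\cdot\nabla+\tfrac14\nabla^2,\qquad
{\sf A}(t)=-1-\frac{s\lambda}{\varrho}\,{\bf e}_1{\bf e}_2^T .
\end{equation}
Here $\partial_t$ on the right is taken at fixed ${\bf d}$, ${\bf e}_1=(\cos\vartheta,\sin\vartheta)$ and ${\bf e}_2=(-\sin\vartheta,\cos\vartheta)$. This is the generator of a classical Ornstein--Uhlenbeck process, for which
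\begin{equation}\label{OU2}
{\bf d}_{t'}={\sf F}(t',t)\,{\bf d}_t+\mbox{a centered Gaussian vector}.
\end{equation}
The limit ${\sf A}(\infty)$ is $-1$ plus a bounded nilpotent matrix, and $\int_0^\infty\|{\sf A}(t)-{\sf A}(\infty)\|dt\le C$. Gronwall's inequality gives $\|{\sf F}(t',t)\|\le Ce^{-(t'-t)/2}$, so the Gaussian vector has bounded covariance. A polynomial of degree 20 thus evolves into a bounded constant plus a polynomial with coefficients $O(e^{-t/2})$. This gives Eq.~(\ref{Relax}).\done

The first technical theorem compares the two models. It is proved in the Appendix.

\stmt{Theorem 1}{\it For every $\beta$, every path (\ref{Flow}) and all $t\ge0$,
\begin{equation}
\big\|V_t\big(\Phi\otimes\ket{s,\vartheta(0)}\big)-V^s_t\Phi\otimes\ket{s,\vartheta(t)}\big\|
\le C\,\frac{\sqrt{1+t}}{r}\,\|\Phi\|_{\alpha(0)} .
\end{equation}}

For the constant path $\alpha(t)=\alpha_s$ the quadratic model is explicit. Define
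\begin{equation}
q_s=\tfrac{is}{2}\tan\theta,\qquad z_{s,k}=r+(-1)^k\beta e^{-is\theta},\qquad
z_*=\min_{s,k}|z_{s,k}| .
\end{equation}
We drop the index $s$ on $b$, $q$ and $z$ where no confusion arises. Then $C_k=e^{is\theta}(z_k+b)$ and
\begin{gather}
K_s=-\tfrac q2(b-b^\dag)^2-b^\dag b-2rb-r^2-|\beta|^2,\\
[b,K_s]=q(b-b^\dag)-b,\qquad[b^\dag,K_s]=q(b-b^\dag)+b^\dag+2r .\label{Comm}
\end{gather}
As in Ref.~\cite{SS}, we move the jump operators through the smooth evolution. By Eq.~(\ref{Comm}), the operator defined by $b\,e^{K_st}=e^{K_st}b(t)$ obeys $\ddot b=(1-2q)b-2qr$. With $\ell_0=\sqrt{1-2q}$ we find
\begin{gather}
M^s_t(\omega)=e^{ins\theta}\,e^{K_st}\,[z_{k_n}+b(t_n)]\cdots[z_{k_1}+b(t_1)],\label{Prod}\\
b(t)=b\cosh\ell_0t+[(q-1)b-qb^\dag]\frac{\sinh\ell_0t}{\ell_0}-2qr\,\frac{\cosh\ell_0t-1}{\ell_0^2}.
\end{gather}
Setting $q=0$ and replacing $\alpha_s$ by $\tilde\alpha_s$ gives the factors found in Ref.~\cite{SS}. For $q\ne0$ the factors do not commute.

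\section{Conditional evolution at all times for arbitrary initial states}\label{Arb}

Theorem 1 is useful for $t\ll r^2$. Some such limit is expected, because photon loss connects the two dressed ladders at a rate inversely proportional to the photon number~\cite{AC,Curtis}. To go further we show that only the most recent part of the record matters.

Assume $z_*>0$ and define the constants
\begin{equation}\label{Const}
\Upsilon_s=\frac12\sum_k\frac{z_{s,k}^*}{z_{s,k}},\qquad
\ell_s=\sqrt{1-2q_s(1+\Upsilon_s)},\qquad
\mu_s=\frac{-q_s}{1-q_s+\ell_s},
\end{equation}
with the principal square root. The number $\Upsilon_s$ plays the role of the unraveling parameter of Ref.~\cite{WD}. Choose a memory time $\tau\ge1$, and compute from the record
\begin{align}
m_s(t)&=\mu_s\bigg[\sum_{j=1}^n\frac{e^{-\ell_s(t-t_j)}}{z_{s,k_j}}-\frac{2r}{\ell_s}\big(1-e^{-\ell_st}\big)\bigg],\label{Regm}\\
I(t)&=\frac1{4\tau}\sum_{j=1}^n(-1)^{k_j}e^{-(t-t_j)/\tau}.\label{RegI}
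\end{align}
Between clicks $\dot m_s=-\ell_sm_s-2r\mu_s$ and $\dot I=-I/\tau$. A click of detector $k$ adds $\mu_s/z_{s,k}$ to $m_s$ and $(-1)^k/4\tau$ to $I$.

Let $\hat s$ be the sign $s$ for which $I(t)$ is closest to $I_s=\Re(\beta^*\alpha_s)$. Our formula for the conditional state is the normalized vector $\phi_{\hat s}$, where
\begin{equation}\label{Main}
\phi_s\propto\exp\big[\tfrac12\mu_sb_s^{\dag2}+m_s(t)\,b_s^\dag\big]\ket{\alpha_s}\otimes u_s .
\end{equation}
We first check it in the quadratic model. Put $\Xi=|\beta|+r/\sqrt\tau$.

\stmt{Lemma 3}{\it We have $\Re\ell_s\ge c$ and $|\mu_s|\le1-c$. Let $\Phi_t=V^s_t\Phi$ for the constant path, with $\|\Phi\|_{\alpha_s}\le C$. Let $m_s$ and $I$ be updated as above from initial values that may depend on an earlier record and satisfy $|m_s|\le m_0$, $|I-I_s|\le I_0$. Then
\begin{align}
\|(b_s-\mu_sb_s^\dag-m_s)\Phi_t\|&\le C[(1+m_0)e^{-ct}+1/z_*],\label{Est1}\\
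\|(I-I_s)\Phi_t\|&\le C[I_0e^{-t/2\tau}+\Xi].\label{Est2}
\end{align}}

\prf We drop the index $s$ and write $2q=i\chi$. Since $|\Upsilon|\le1$, the number $\ell^2=1-i\chi(1+\Upsilon)$ is real only when it equals 1. Compactness gives $\Re\ell\ge c$. Also $\chi\,\Im\ell\le0$, so that
\[
|1-q+\ell|^2-|q|^2=|1+\ell|^2-\chi\,\Im\ell\ge1 ,
\]
which bounds $|\mu|$.

Apply Lemma 1 to $\xi=(b-\mu b^\dag-m)\Phi_t$. By Eq.~(\ref{Comm}),
\[
f=[q(1-\mu)(b-b^\dag)-b-\mu b^\dag+\ell m]\Phi_t,\qquad
h_k=-e^{is\theta}\frac{\mu}{z_k}\,b\,\Phi_t .
\]
The definitions (\ref{Const}) imply $q(1-\mu)+\mu=-\ell\mu$ and $q(1-\mu)-1-2\mu\Upsilon=-\ell$. Therefore
\[
S=-\ell\xi-\mu\,(z_1^{-1}+z_2^{-1})\,b^\dag b\,\Phi_t .
\]
Equations (\ref{Bal2}) and (\ref{Relax}) give Eq.~(\ref{Est1}).

For $\xi=(I-I_s)\Phi_t$ we have $f=-I\Phi_t/\tau$ and $h_k=(-1)^kC_k\Phi_t/4\tau$. Hence
\[
S=-\frac{\xi}{\tau}+\frac{\beta^*(a-\alpha_s)+\beta(a-\alpha_s)^\dag}{2\tau}\,\Phi_t ,
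\]
and Eq.~(\ref{Bal2}) becomes
\begin{equation}\label{IneqI}
\tau\frac{d}{dt}\|\xi\|^2\le-\|\xi\|^2+C\,\Xi^2\av{\Phi_t,(1+b^\dag b)\Phi_t}.
\end{equation}
This gives Eq.~(\ref{Est2}).\done

We note two consequences. The operator $b_s-\mu_sb_s^\dag-m_s$ is $\sqrt{1-|\mu_s|^2}$ times an annihilation operator whose vacuum is the field state in Eq.~(\ref{Main}). So Eq.~(\ref{Est1}) also bounds the part of $\Phi_t\otimes u_s$ orthogonal to $\phi_s$. Second, a record with $\hat s\ne s$ has
\begin{equation}\label{Gap}
|I-I_s|\ge\tfrac12|I_+-I_-|=\lambda\cos\theta\,|\Im\beta| ,
\end{equation}
so Eq.~(\ref{Est2}) bounds the norm of $\Phi_t$ on such records.

The second technical theorem, also proved in the Appendix, says that the full model stays near the two fixed points.

\stmt{Theorem 2}{\it For every $\beta$ and every $t\ge C\ln(r+n_0)$ there are vectors $\Phi_\pm$ with
\begin{equation}
\Big\|V_t\Psi-\sum_s\Phi_s\otimes u_s\Big\|\le C\,\frac{\ln r}{r},\qquad\|\Phi_s\|_{\alpha_s}\le C .
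\end{equation}}

We can now prove the main result.

\stmt{Theorem 3}{\it Let $\Im\beta\ne0$, $z_*>0$ and $\tau\ge1$. For every initial state with $n_0<\infty$ and all $t\ge C\tau\ln(r+n_0)$,
\begin{equation}\label{MainBound}
\Ex\big[1-\bra{\phi_{\hat s}}\rho_{\rm c}\ket{\phi_{\hat s}}\big]\le C\Delta^2,\qquad
\Delta=\frac{\sqrt\tau\,\ln r}{r}+\frac1{z_*}+\frac{|\beta|+r/\sqrt\tau}{\lambda\,|\Im\beta|}.
\end{equation}}

\prf We may assume $z_*\ge1$. We may also truncate $\rho_0$ in photon number, since this does not increase $n_0$ and the left side is continuous in $\rho_0$. Write $\Psi_t=V_t\Psi$.

We start with crude bounds on $I$ and $m_s$ in the full model. By Eq.~(\ref{Mom}),
\[
\|(1+b_s^\dag b_s)\Psi_t\|\le C(r^2+n_0e^{-2t}).
\]
The derivation of Eq.~(\ref{IneqI}) did not use the Hamiltonian, so it applies to $\Psi_t$. It gives $\Ex(I-I_s)^2\le Cr^2\Xi^2$ for $t\ge\tau\ln(r+n_0)$. For $\xi=m_s\Psi_t$, Lemma 1 has $h_k=\mu C_k\Psi_t/z_k$ and
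\[
S=-\ell\xi+\mu\,[2b^\dag+2\Upsilon b+(z_1^{-1}+z_2^{-1})b^\dag b]\,\Psi_t .
\]
Hence $\Ex|m_s|^2\le Cr^4$ for $t\ge C\ln(r+n_0)$.

Let $T=C_1\tau\ln r$, with a large constant $C_1$. By Markov's inequality, the bounds $|m_s|\le r^3$ and $|I-I_s|\le r^2\Xi$ hold at time $t-T$ for both signs, except on records of total probability at most $C/r^2$. Apply Theorem 2 at time $t-T$ and set $\Phi_\pm=0$ on the exceptional records. This adds at most $C/r$ to the error. Theorem 1 for the two constant paths then gives
\[
\Big\|\Psi_t-\sum_sV^s_T\Phi_s\otimes u_s\Big\|\le C\sqrt\tau\,\ln r/r .
\]
For large $C_1$, Lemma 3 shows that the part of $V^s_T\Phi_s\otimes u_s$ orthogonal to $\phi_s$ has norm at most $C(1/r+1/z_*)$. With Eq.~(\ref{Gap}) it also shows that the part on records with $\hat s\ne s$ has norm at most $C\Xi/(\lambda|\Im\beta|)$. So the part of $\Psi_t$ orthogonal to $\phi_{\hat s}$ has norm at most $C\Delta$. Its squared norm is the left side of Eq.~(\ref{MainBound}).\done

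For imaginary $\beta$ we have $z_*\ge r\cos\theta$. If also $|\beta|\ge r$ and $\tau=1$, then $\Delta\le C\delta$, and
\begin{equation}\label{Headline}
\Ex\big[1-\bra{\phi_{\hat s}}\rho_{\rm c}\ket{\phi_{\hat s}}\big]\le C\,(\gamma/g)^2\ln^2(g/\gamma)
\end{equation}
at all times after the transient, uniformly in the drive. A strong reference field is not essential. For any fixed nonreal $\beta$ and fixed $E/g$, the choice $\tau=\lambda$ gives $\Delta=O(\ln\lambda/\sqrt\lambda)$. These are bounds on the average over records at each time. They allow the formula to be inaccurate during a switch between the two signs.

\section{The steady state}\label{Steady}

\stmt{Lemma 4}{\it For all $E\ge0$ and $g>0$, Eq.~(\ref{ME}) has exactly one steady state $\rho_{\rm ss}$. It satisfies $\av{a^{\dag j}a^j}\le B^{2j}$ and $\av{H^2}\le B^2$.}

\prf By Eq.~(\ref{Mom}), the time averages of the state evolved from the vacuum have bounded photon number. They therefore have a limit point in trace norm, which is stationary. Given any steady state, approximate it by states of finite support and evolve these for a long time. Contractivity, Eq.~(\ref{Mom}) and lower semicontinuity give the stated bounds.

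Suppose that there are two steady states. The positive and negative parts of their difference are stationary, so there are steady states $\rho_1$, $\rho_2$ with orthogonal supports. Take $\beta=0$. Since $\rho_i=\int d\omega\,M_t\rho_iM_t^\dag$, the range of $M_t(\omega)\rho_i^{1/2}$ lies in the support of $\rho_i$, and by continuity this holds for every record. Let the intervals between clicks tend to zero, with or without first differentiating in the last two. We find the same property for $a^j\rho_i^{1/2}$ and $[a,K]a^j\rho_i^{1/2}$. As $[a,K]=E+g\sigma-a$, it also holds for $\sigma a^j\rho_i^{1/2}$. Hence
\[
\rho_1^{1/2}a^{\dag j}A\,a^{j'}\rho_2^{1/2}=0\qquad\mbox{for }A=1,\ \sigma,\ \sigma^\dag,\ \sigma^\dag\sigma .
\]
These $A$ span the atomic operators. The moment bounds let us sum the exponential series, giving $\rho_1^{1/2}(D\otimes A)\rho_2^{1/2}=0$ for every displacement operator $D$. Such products span a weakly dense set of operators, which is a contradiction.\done

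By Eq.~(\ref{OU}), the steady state of ${\cal L}_s$ for the constant path is the Gaussian state $\rho_s$ centered at $\alpha_s$ with
\begin{equation}\label{Cov}
\av{X^2}=\tfrac14+\tfrac18\tan^2\theta,\qquad
\tfrac12\av{XP+PX}=-\tfrac s8\tan\theta,\qquad\av{P^2}=\tfrac14 ,
\end{equation}
where $X+iP=b_s$. It is mixed, with purity $(1+\frac14\tan^2\theta)^{-1/2}$.

\stmt{Theorem 4}{\it In the range (\ref{Range}),
\begin{equation}
\|\rho_{\rm ss}-\rho_{\rm G}\|_1\le C\delta,\qquad
\rho_{\rm G}=\frac12\sum_s\rho_s\otimes\ket{u_s}\bra{u_s}.
\end{equation}}

\prf We are free to choose the measurement, and take $\beta=ir$ and $\tau=1$. By Theorem 2 with $\rho_0=\rho_{\rm ss}$, some purification of $\rho_{\rm ss}$ is within $C\delta$ of $\sum_s\Phi_s\otimes u_s$. Evolve for a further time $T=C_1\ln r$, starting from $I=0$. By Theorem 1 we obtain $\sum_sV^s_T\Phi_s\otimes u_s$ to within $C\delta$. By Eqs.~(\ref{Est2}) and (\ref{Gap}), the two terms live on disjoint sets of records, up to $C/\lambda$ in norm. Discarding the record gives
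\[
\Big\|\rho_{\rm ss}-\sum_s(e^{T{\cal L}_s}\varsigma_s)\otimes\ket{u_s}\bra{u_s}\Big\|_1\le C\delta ,
\]
where $\varsigma_s$ is the reduced field operator of $\Phi_s$. Let $w_s=\tr\varsigma_s$.

The characteristic function of $\varsigma_s$, centered at $\alpha_s$, differs from $w_s$ by at most $C|{\bf k}|$. By Eq.~(\ref{OU2}), the characteristic functions of $e^{T{\cal L}_s}\varsigma_s$ and $w_s\rho_s$ then differ by at most $Ce^{-T/2}e^{-c|{\bf k}|^2}$. So the Hilbert--Schmidt distance of these operators is at most $Ce^{-T/2}$. Both have bounded $\av{b_s^\dag b_s}$. Projecting on the first $j$ number states of $b_s$ bounds their trace distance by $C(j^{1/2}e^{-T/2}+j^{-1/2})$. For $j\approx e^{T/2}$ and large $C_1$ this is at most $C/r$.

Thus $\rho_{\rm ss}$ is within $C\delta$ of $\sum_sw_s\rho_s\otimes\ket{u_s}\bra{u_s}$, and $|w_++w_--1|\le C\delta$. By uniqueness, $\rho_{\rm ss}$ equals its complex conjugate. Averaging the estimate with its conjugate makes the weights equal.\done

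This settles the range of validity of Eq.~(\ref{Old}).

\stmt{Corollary}{\it Let $g/\gamma\to\infty$, with $E\ge0$ varying in any way. Then $\|\rho_{\rm ss}-\tilde\rho\|_1\to0$ if and only if $\gamma E/g^2\to\infty$. If $\gamma E/g^2\to0$, in particular for fixed $E/g$, the distance tends to its maximal value 2.}

\prf By passing to subsequences we may treat $E\ge g$ and $E\le g$ separately.

For $E\ge g$, Theorem 4 lets us replace $\rho_{\rm ss}$ by $\rho_{\rm G}$. In both $\rho_{\rm G}$ and $\tilde\rho$ the quadrature $x$ is Gaussian with bounded variance. The means differ by $\lambda\sin\theta=g^2/2\gamma E$. So the distance can vanish only if this number does, and it tends to 2 if this number diverges. Conversely, if $\lambda\sin\theta\to0$, then $|\alpha_s-\tilde\alpha_s|=2\lambda\sin(\theta/2)\to0$ and $u_s\to\ket{s,0}$, while Eq.~(\ref{Cov}) tends to the covariance of a coherent state.

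For $E\le g$, let ${\sf h}$ be the $2\times2$ matrix obtained from $H$ by replacing $a$ with $\tilde\alpha_s$. Its eigenvalues $\lambda(2sE\pm\sqrt{4E^2+g^2})$ exceed $\lambda g/5$ in modulus. With $w={\sf h}^{-1}\ket{s,0}$,
\[
\ket{\tilde\alpha_s}\otimes\ket{s,0}=H(\ket{\tilde\alpha_s}\otimes w)
-i(a-\tilde\alpha_s)^\dag\ket{\tilde\alpha_s}\otimes(E+g\sigma)w .
\]
By Lemma 4, $\rho_{\rm ss}^{1/2}$ maps this vector to one of norm at most $2B\|w\|\le20/\lambda$. Hence $\rho_{\rm ss}$ has vanishing weight on the support of $\tilde\rho$.\done

\section{Conditional evolution from the steady state}\label{Cond}

Let $\rho_0=\rho_{\rm ss}$. We combine Theorem 4 with Theorem 1, applied to purifications of $\rho_\pm$. For every $\beta$ and $t$ this gives
\begin{equation}\label{FromSS}
\int d\omega\,\Big\|p\rho_{\rm c}-\frac12\sum_sM^s_t\rho_sM_t^{s\dag}\otimes\ket{u_s}\bra{u_s}\Big\|_1
\le C\Big(\delta+\frac{\sqrt t}{r}\Big),
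\end{equation}
with $M^s_t$ given by Eq.~(\ref{Prod}). The bound survives any coarse-graining of the record. It therefore covers inefficient detectors, and also the records of Ref.~\cite{SS}, which keep the labels but not the times.

For real $\beta$, including direct counting, the two terms are complex conjugates and have equal weights. The record then says nothing about $s$, to this accuracy, but it does change the state. Since $z_*\ge\lambda\cos\theta$, Lemma 3 shows that for $t\ge C\ln r$ the state $\rho_{\rm c}$ is close to $\frac12\sum_s\ket{\phi_s}\bra{\phi_s}$. The mean trace distance obeys the bound in Eq.~(\ref{FromSS}). For nonreal $\beta$, Theorem 3 gives a single pure state, with no upper limit on $t$.

It remains to show that the error rates cannot be improved by more than a logarithm.

\stmt{Lemma 5}{\it Fix $\theta$ and let $\lambda$ be large. Then $\|\rho_{\rm ss}-\rho_{\rm G}\|_1\ge c_\theta/\lambda$, with $c_\theta>0$. For $\rho_0=\rho_{\rm ss}$, the mean infidelity in Eq.~(\ref{Headline}) is at least $c_\theta/\lambda^2$.}

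\prf Let $\hat\rho$ be either $\rho_{\rm G}$ or $\Ex\ket{\phi_{\hat s}}\bra{\phi_{\hat s}}$. In both cases $\hat\rho=\sum_s\varsigma_s\otimes\ket{u_s}\bra{u_s}$ with $\varsigma_s\ge0$, and Theorems 3 and 4 give $\|\varsigma_s-\rho_s/2\|_1\to0$. Put $v=i\ket{-,\theta}$, which is orthogonal to $u_+$. Let $\Pi$ project on the first four number states of $b_+$.

We claim that $\tr\varsigma_-\Pi=O(\delta^2)$. Any field vector obeys $\|\Pi\Phi\|\le C\|\Phi\|_{\alpha_-}/|\alpha_+-\alpha_-|$, which settles the first case. With Theorem 2, it also shows that $\Pi\otimes\ket v\bra v$ has expectation $O(\delta^2)$ in $\rho_{\rm ss}$. In the second case, Eq.~(\ref{Headline}) gives purifications of $\hat\rho$ and $\rho_{\rm ss}$ at distance $O(\delta)$. The expectation in $\hat\rho$, which equals $\cos^2\theta\,\tr\varsigma_-\Pi$, is thus also $O(\delta^2)$.

Now take $Y=P\ket{\alpha_+}\bra{\alpha_+}\otimes\ket{u_+}\bra v$, where $X+iP=b_+$. Then ${\cal L}^\dag Y={\cal L}_+^\dag Y+i[H-H_+,Y]$. By Eq.~(\ref{Blocks}) of the Appendix, this operator is supported in the range of $\Pi$ and has norm $O(\lambda^2)$, and
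\[
\tr\hat\rho\,{\cal L}^\dag Y=-ig\bra{\alpha_+}P\varsigma_+P\ket{\alpha_+}+O(\lambda^2\delta^2).
\]
The mixed Gaussian state $\rho_+$ has no kernel, so the matrix element tends to a positive constant. On the other hand, $\tr\rho_{\rm ss}{\cal L}^\dag Y=0$. Hence $\|\hat\rho-\rho_{\rm ss}\|_1\ge c_\theta/\lambda$. In the second case this distance is at most twice the square root of the mean infidelity.\done

\section{Conclusion}\label{Concl}

Above threshold, the conditional state of the strongly coupled system is given by Eqs.~(\ref{Const})--(\ref{Main}), with an error that does not grow in time. The cost per click is independent of the photon number. The steady state is a mixture of two mixed Gaussian states, and it reduces to the known mixture of coherent states only for $E\gg g^2/\gamma$.

We have not obtained the conditional state for $2E\le g$, and our constants, which we have not evaluated, are not uniform as the threshold is approached. Theorem 3 also assumes ideal detectors, recorded click times and no spontaneous emission. Removing these assumptions would be the next step toward its use on experimental data.

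\section*{Appendix}

\noindent{\bf Proof of Theorem 1}\
By complex conjugation it suffices to take $s=+$. Put $u=\ket{+,\vartheta}$ and $v=i\ket{-,\vartheta}$. Then $\dot u=-\dot\vartheta v/2$ and $\dot v=\dot\vartheta u/2$. From Eqs.~(\ref{H}) and (\ref{Hs}),
\begin{equation}\label{Blocks}
(H-H_+)u=\frac{gP^2}{2\varrho}u+gPv,\qquad
(H-H_+)v=gPu+g\Big(2\varrho+2X+\frac{P^2}{2\varrho}\Big)v .
\end{equation}

We call a polynomial of bounded degree in ${\bf d}$ of order $O(r^{-j})$ if its coefficients, and their time derivatives up to any fixed order, are bounded by $Cr^{-j}$ for all $t\ge0$. By Eq.~(\ref{Flow}) and Lemma 2, $X$, $P$, $\dot\vartheta$ and $1/g$ are $O(1)$, while $g=O(r)$ and $1/\varrho=O(1/r)$. By Eq.~(\ref{OU}), ${\cal G}$ preserves the order and does not raise the degree.

We seek polynomials $W$ and $Z$ such that $J=W\otimes u+Z\otimes v$ nearly maps the quadratic evolution to the full one. Let $\Phi_t=V^+_t\Phi$ and $\xi=V_tJ(0)\Phi-J(t)\Phi_t$. Lemma 1 applies with
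\[
f=(KJ-JK_+-\dot J)\Phi_t,\qquad h_k=[a,J]\Phi_t .
\]
Since $C_1^\dag+C_2^\dag=2a^\dag$, the reference field cancels:
\[
S=[-i(H-H_+)J-{\cal G}J]\Phi_t=(S_u\otimes u+S_v\otimes v)\Phi_t .
\]
Define
\[
Q=igP-\frac{\dot\vartheta}{2},\qquad Z_1=\frac{iQW}{2g\varrho},\qquad
{\cal U}Z=\frac{i\,{\cal G}Z}{2g\varrho}-\Big(\frac X\varrho+\frac{P^2}{4\varrho^2}\Big)Z .
\]
Equation (\ref{Blocks}) then gives
\begin{equation}
S_u=-{\cal G}W-\frac{ig}{2\varrho}P^2W+Q^\dag Z,\qquad
S_v=-2ig\varrho\,[(1-{\cal U})Z-Z_1].
\end{equation}

We shall choose $W=1+W_1$ with $W_1=O(1/r)$. Then $Z_1=O(1/r)$, and each application of ${\cal U}$ gains a factor $1/r$. The choice $Z=(1+{\cal U}+{\cal U}^2)Z_1$ gives
\[
S_v=2ig\varrho\,{\cal U}^3Z_1=O(r^{-2}).
\]
In $S_u$ the term $P^2W$ cancels, because $Q^\dag Q=g^2P^2+\dot\vartheta^2/4$. In the remainder $Q^\dag({\cal U}+{\cal U}^2)Z_1$, every term except $-Q^\dag XZ_1/\varrho$ is $O(r^{-2})$. Hence
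\begin{equation}
S_u=-{\cal G}W_1+\Gamma+O(r^{-2}),\qquad
\Gamma=\frac{i\dot\vartheta^2}{8g\varrho}-\frac{ig}{2\varrho^2}PXP .
\end{equation}
We solve ${\cal G}W_1=\Gamma$ by the Weyl symbol
\[
W_1(t,{\bf d})=-\int_t^\infty dt'\,\big\langle\Gamma(t',{\bf d}_{t'})\big\rangle_{{\bf d}_t={\bf d}}\,,
\]
where the average is over the process (\ref{OU2}). The scalar part of $\Gamma$ is at most $Ce^{-t}/r$. The other part is $O(1/r)$ and odd in ${\bf d}$, so each term of its average contains a factor ${\sf F}(t',t)$. The integral therefore converges to a cubic polynomial with coefficients at most $C/r$. The equation ${\cal G}W_1=\Gamma$ gives the same bound for their derivatives, so $W_1=O(1/r)$ as required.

Now $S_u$ and $S_v$ are $O(r^{-2})$, while $J-1\otimes u$ and $[a,J]$ are $O(1/r)$. All have degree at most 10. By Eq.~(\ref{Relax}), $\|\xi\|\le C\|\Phi\|_{\alpha(0)}$, and Eq.~(\ref{Bal}) gives
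\[
\frac{d}{dt}\|\xi\|^2\le Cr^{-2}\|\Phi\|_{\alpha(0)}^2 .
\]
Integrate from $\xi_0=0$, and replace $J$ by $1\otimes u$ at times $0$ and $t$.\done

\noindent{\bf Proof of Theorem 2}\
We first bound the second moments about the fixed points, and then expand in coherent states.

{\it The quadrature $x$.} For a function $w(x)$,
\begin{equation}\label{Lw}
{\cal L}^\dag w=(E+\lambda\sigma_x-x)w'+w''/4 .
\end{equation}
Let $x_1=(E-\lambda)/2\ge cr$. For $w=\max(2x_1-x,0)^2$, Eq.~(\ref{Lw}) gives ${\cal L}^\dag w\le-2w+1/2$. Together with Eq.~(\ref{Mom}), this shows that for $t\ge\ln(r+n_0)$,
\begin{equation}\label{Apriori}
{\rm Prob}(x<x_1)\le C/r^2,\qquad\av{H^2}\le Cr^2,\qquad\av{a^\dag a}\le Cr^2 .
\end{equation}
Let $x_0=\Re\alpha_s=E-\lambda\sin\theta$. Direct calculation gives
\begin{align}
{\cal L}^\dag(x-x_0)^2&=-2(x-x_0)^2+\tfrac12+g(\sigma_x+\sin\theta)(x-x_0),\label{Id1}\\
{\cal L}^\dag(\sigma_zw)&=2g(\sigma_x+\sin\theta)\,xw+\sin\theta\,\{H,\sigma_yw\}
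+\sigma_z[\tfrac14w''-(x-x_0)w'].\label{Id2}
\end{align}
The second identity follows on eliminating $\{y,w\}$ between
\begin{align*}
i[H,\sigma_zw]&=E\sigma_zw'+g\sigma_y\{y,w\}+2g\sigma_xxw,\\
\{H,\sigma_yw\}&=2E\sigma_y\{y,w\}+\lambda\sigma_zw'-2gxw .
\end{align*}

Choose $w=\eta(x/x_1)(x-x_0)/x$, where $\eta$ is a fixed smooth function that rises from 0 on $(-\infty,\frac12]$ to 1 on $[1,\infty)$. Then $w$, $(x-x_0)w'$ and $w''$ are bounded by $C$, and $|w|\le C|x-x_0|/r$. Put
\[
Y=(x-x_0)^2-\tfrac12\sigma_zw,\qquad D^2=\av{(x-x_0)^2}.
\]
In ${\cal L}^\dag Y$, the terms containing $\sigma_x+\sin\theta$ cancel for $x\ge x_1$. By Eq.~(\ref{Apriori}), what is left of them has expectation at most $2gD\,{\rm Prob}(x<x_1)^{1/2}\le CD$. The anticommutator contributes at most $C\av{H^2}^{1/2}D/r\le CD$. Therefore
\[
\frac{d}{dt}\av Y\le-2D^2+CD+C\le-\av Y+C ,
\]
and $D\le C$ for $t\ge3\ln(r+n_0)$.

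{\it The quadrature $y$.} At such a time, write $V_t\Psi=\sum_s\Psi_s\otimes u_s$. Since $|\av{u_+|u_-}|\le\sin\theta_0$, the norm of any such sum controls the norms of its two terms. The states $u_s$ satisfy $g\sigma_yu_s=s\tan\theta\,(2E+g\sigma_x)u_s$. (A similar diagonalization underlies the quasienergy spectrum of Ref.~\cite{AGC}.) Hence
\[
(2E+g\sigma_x)^{-1}H\,V_t\Psi=\sum_s(y-sx\tan\theta)\Psi_s\otimes u_s .
\]
The left side has norm at most $C$, by Eq.~(\ref{Apriori}) and $2E-g\ge cr$. Since $\|(x-x_0)\Psi_s\|\le C$ and $sx_0\tan\theta=\Im\alpha_s$, we obtain
\begin{equation}\label{Second}
\|\Psi_s\|+\|(a-\alpha_s)^\dag\Psi_s\|\le C .
\end{equation}

{\it Coherent states.} Let $f_s(\zeta)=\av{\zeta|\Psi_s}$, which is a vector in the auxiliary space. By Eq.~(\ref{Second}),
\begin{equation}\label{Husimi}
\int d^2\zeta\,(1+|\zeta-\alpha_s|^2)\,\|f_s(\zeta)\|^2\le C .
\end{equation}
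Let ${\cal B}_s$ be the disk $|\zeta-\alpha_s|\le c_0r$. Its points are admissible initial values in Eq.~(\ref{Flow}). Inside it, $\|\ket{s,\arg\zeta}-u_s\|\le C|\zeta-\alpha_s|/r$, and outside it, $1\le C|\zeta-\alpha_s|/r$. The map $f\mapsto\pi^{-1}\int d^2\zeta\,\ket\zeta\otimes f(\zeta)$ is a contraction from $L^2(d^2\zeta/\pi)$. Equation (\ref{Husimi}) therefore gives
\[
\Big\|\Psi_s\otimes u_s-\int_{{\cal B}_s}\frac{d^2\zeta}{\pi}\,\ket\zeta\otimes\ket{s,\arg\zeta}\otimes f_s(\zeta)\Big\|\le\frac Cr .
\]
By the Cauchy--Schwarz inequality, it also gives $\int_{{\cal B}_s}d^2\zeta\,\|f_s\|\le C\sqrt{\ln r}$.

Evolve for a time $T=2\ln r$, applying Theorem 1 to each $\ket\zeta$ with the path that starts at $\zeta$. Each error is at most $C\sqrt{\ln r}/r$. By Lemma 2, each path ends within $C$ of $\alpha_s$. So the evolved wave packet has $\|\cdot\|_{\alpha_s}\le C$, and its atomic state is within $C/r$ of $u_s$. Integrating over $\zeta$ gives vectors $\Phi'_s$ with
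\[
\Big\|V_{t+T}\Psi-\sum_s\Phi'_s\otimes u_s\Big\|\le C\frac{\ln r}{r},\qquad
\|\Phi'_s\|_{\alpha_s}\le C\sqrt{\ln r}.
\]
In particular, $\|\Phi'_s\|\le C$.

Finally, evolve for another time $T$, now with the constant paths, and put $\Phi_s=V^s_T\Phi'_s$. By Theorem 1 this adds an error of at most $C\ln r/r$. By Eq.~(\ref{Relax}), $\|\Phi_s\|^2_{\alpha_s}\le C(1+e^{-T/2}\ln r)\le C$. This proves the theorem at the time $t+2T$, for every $t\ge3\ln(r+n_0)$.\done

\end{document}
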